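\documentclass[letterpaper,10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\lh}{\mathrel{\triangleleft}}
\newcommand{\rh}{\mathrel{\triangleright}}

\title{\LARGE\bf Symmetric Splitting of the Wiener Process Away from Its Extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Wiener path is observed up to an independent exponential time and is cut in two at a time computed from the path. If the cut is made at the minimum or at the maximum, the two pieces, each read away from the cut, are independent and identically distributed. Vidmar asked whether any other time has this symmetric splitting property. We prove that there is a continuum of such times. They use no extra randomness, they commute with Brownian scaling and with restriction to subintervals, and they come from regenerative time changes in the natural filtration. Almost surely they are not even local extrema. This last feature is forced: we show that a scale-invariant rule compatible with restriction that selects a local minimum with positive probability must select the global minimum. In the new factorizations the ladder time is still $\frac12$-stable, while the ladder height, a pure drift in the classical case, is a Cauchy process with drift. Finally, we show that without scale invariance there are also symmetric splittings at local minima other than the global one.
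\end{abstract}

\begin{IEEEkeywords}
Wiener--Hopf factorization, splitting times, regenerative sets.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Splitting Model}
Let $W$ be a standard Wiener process, and let $\zeta$ be an independent exponential time of rate $\lambda$. An observer who sees $\{W_t\}_{t=0}^{\zeta}$, and nothing else, selects a time $G\in[0,\zeta]$. This produces two paths with random lifetimes,
\begin{align}
W^-&=\{W_{G-u}-W_G\}_{u=0}^{G},\label{pre}\\
W^+&=\{W_{G+u}-W_G\}_{u=0}^{\zeta-G}.\label{post}
\end{align}
The splitting is \emph{symmetric} if $W^-$ and $W^+$ are independent and have the same law. The Wiener--Hopf factorization says that the times of the minimum and of the maximum split symmetrically. The problem is to decide whether any other time does.

\subsection{Literature Review}
Williams \cite{Wil} decomposed one-dimensional diffusions at their minimum, and Millar \cite{Mil} did so for general Markov processes. Greenwood and Pitman \cite{GP} derived the Wiener--Hopf factorization of a L\'evy process from the regenerative structure of its ladder times. In discrete time, the combinatorial counterpart is a factorization of a free monoid, and Sch\"utzenberger \cite{Sch} studied such factorizations in general.

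Tsirelson \cite{Tsi} asked whether the local extrema are the only dense countable sets of times that are determined locally and in a stationary way by a Wiener path. Vidmar and Warren \cite{VW1} constructed others. They also showed that a choice of points compatible with restriction, which they call an honest indexation, splits the path into independent pieces. Their examples come from squared Bessel processes of dimension $\delta\in(0,2)$, whose inverse local times are stable of index $1-\delta/2$. Symmetry requires index $\frac12$, and $\delta=1$ gives back the minimum.

Vidmar \cite{Vid} introduced symmetric splitting, showed that symmetric random walks with diffuse steps split symmetrically at times other than their extrema, and left the Wiener case open. In December 2026, Vidmar and Warren \cite{VW2} studied which L\'evy processes can be embedded into the Wiener process, in the sense of Monroe \cite{Mon}, without extra randomness. They recall the question as open \cite[Sec.~3]{VW2}, and note that a new regenerative time change in the natural filtration with identically distributed pieces would answer it.

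\subsection{Contribution}
We answer the question affirmatively, in the regenerative form proposed in \cite{VW2}. We attach to the path a locally determined family of \emph{arrows}. Each arrow has a level slightly below the path and points left or right. Roughly speaking, the lowest arrow of an interval decides on which side of it the cut lies, and the search continues on that side. Decisions pass from large scales to small ones, so no extra randomness appears in the limit. The main difficulty is that a subinterval may contain only part of an arrow. We resolve it by ending every arrow at an exceptional level that no smaller arrow inside it crosses.

We also prove a rigidity theorem that singles out the two classical times among scale-invariant rules, and we identify the type of the new ladder processes.

Three ingredients are borrowed. Our zigzags are the rainflow cycles of the path \cite{Ryc}. The exceptional levels are the uncovered points of a random covering in the sense of Mandelbrot \cite{Man} and Shepp \cite{She}. The passage from regeneration to independence is the classical one \cite{GP}.

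\subsection{Paper organization}
Section~\ref{rules} defines splitting rules and gives the construction. Section~\ref{main} states the results, and Section~\ref{proofs} proves them. Section~\ref{noscale} drops scale invariance. The auxiliary statements are proved in the Appendix.

\subsection{Notations}
We take $W$ two-sided with $W_0=0$, and write $\Delta_sW=\{W_{s+u}-W_s\}_{u\ge0}$. The natural filtration $\{\mathcal F_t\}$ of $\{W_t\}_{t\geq0}$ is augmented as usual. A deterministic continuous path is denoted by $w$, and its oscillation on an interval $I$ by $\operatorname{osc}_Iw$.

\section{Splitting rules}\label{rules}
\subsection{Rules and their properties}
\begin{definition}[Splitting rule]
A splitting rule is a Borel map $\gamma$ that assigns a time in $[0,t]$ to each continuous path on $[0,t]$ started at $0$. For $s<t$, put $G_{s,t}=s+\gamma(\Delta_sW|_{[0,t-s]})$. The rule is

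(i) \emph{symmetric} if, for every $\lambda>0$ and $G=G_{0,\zeta}$, the paths \eqref{pre} and \eqref{post} are independent and have the same law;

(ii) \emph{consistent} if, for all $s\le s'<t'\le t$, we have $G_{s',t'}=G_{s,t}$ a.s.\ on $\{s'<G_{s,t}<t'\}$;

(iii) \emph{scale-invariant} if, for all $c,t>0$, it selects $c^{-2}G_{0,c^2t}$ a.s.\ from the path $\{c^{-1}W_{c^2u}\}_{u=0}^t$;

(iv) \emph{regenerative} if $G_{0,t}=\max(R\cap[0,t])$ a.s.\ for every $t$, where $R$ is the closed range of a regenerative time change in the natural filtration.
\end{definition}

Such a time change \cite[Def.~2.1]{VW2} is a nontrivial, nondecreasing, right-continuous family $\{\tau_u\}_{u\ge0}$ of $\mathcal F$-stopping times such that, on $\{\tau_u<\infty\}$, the pair $(\tau_{u+\cdot}-\tau_u,\Delta_{\tau_u}W)$ is independent of $\mathcal F_{\tau_u}$ and is distributed as $(\tau,W)$. In particular, $(\tau,W_\tau)$ is a possibly killed L\'evy process.

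\subsection{Zigzags and arrows}
\begin{definition}[Zigzag]
A zigzag of $w$ is an interval $z=[a,b]$ on which $w$ attains its maximum exactly twice and its minimum exactly twice, at four alternating times that include $a$ and $b$. It is \emph{falling} if $b$ is a minimizer, and \emph{rising} otherwise. Its \emph{valley} is the interior minimizer. Its \emph{floor}, \emph{height} and \emph{shadow} are
\begin{equation}
f=\min_zw,\qquad h=\operatorname{osc}_zw,\qquad \sigma(z)=f-h/2 .
\end{equation}
\end{definition}

On each side of the valley, the path climbs by $h$ while staying above $f$. A time $m$ is the valley of at most one falling zigzag: $b$ is the first return to $w(m)$ after $m$, this determines $h$, and $a$ is the last time before $m$ at level $f+h$. The same holds for rising zigzags.

Fix $\kappa\in(\frac14,\frac12)$.

\begin{definition}[Arrow]\label{arrow}
Let $z=[a,b]$ be a falling zigzag. For $y\in[f-\frac h4,f-\frac h8]$, let $T_y$ be the first time after $b$ at which $w=y$. The level $y$ is \emph{clear} if $T_y$ exists, $w\le w(a)$ on $[b,T_y]$, and
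\begin{equation}\label{clear}
\sigma(z')\ge y\quad\text{for every zigzag } z'\ne z \text{ in }[a,T_y].
\end{equation}
If a clear level exists, let $y$ be the highest one. Then $z$ carries a \emph{right arrow} with interval $I=[a,T_y]$, \emph{tip} $v=T_y$, and \emph{level}
\begin{equation}
p=f-\kappa h .
\end{equation}
\emph{Left arrows} are obtained from rising zigzags by reversing time. Their tips are their left endpoints.
\end{definition}

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,2)--(1.2,0)--(2.4,2)--(3.6,0)--(3.84,-0.4);
\draw[dotted] (0,0)--(4.6,0) node[right]{floor $f$};
\draw[->,thick] (0,-0.7)--(3.84,-0.7);
\node[right] at (4.6,-0.6){level $p$};
\draw[dashed] (0,-1)--(4.6,-1);
\node[right] at (4.6,-1.1){shadow $\sigma$};
\node[above] at (0,2){$a$};
\node[below] at (1.2,0){valley};
\node[above right] at (3.55,0){$b$};
\node[right] at (3.84,-0.4){$v$};
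\end{tikzpicture}
\caption{A falling zigzag and its right arrow.}
\end{figure}

An increasing limit of clear levels is clear, so the highest one exists. The arrows contained in $[s,t]$, with their levels measured from $w(s)$, depend only on the increments of $w$ on $[s,t]$.

\begin{proposition}\label{axioms}
Almost surely, the arrows of $w=W$ have the following properties.

(A1) The tip $v$ of an arrow is the only minimizer of $w$ on its interval $I$, and $w(v)-\operatorname{osc}_Iw\le p<w(v)$.

(A2) Any other arrow contained in $I$ has level greater than $w(v)$.

(A3) For each $\varepsilon>0$, a compact interval contains only finitely many arrows longer than $\varepsilon$.

(A4) Different arrows have different levels.
\end{proposition}
\begin{proof}
Appendix~\ref{appA}.
\end{proof}

\subsection{The arrow rule}
We regard a single time $r$ as a degenerate arrow with interval $\{r\}$, tip $r$ and level $w(r)$. A \emph{right mark} is a right arrow or a single time. A \emph{left mark} is a left arrow or a single time. The word ``arrow'' is reserved for the objects of Definition~\ref{arrow}.

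\begin{definition}[Winner]
A right mark with tip $r$ and level $p$, lying to the right of $g$, is \emph{blocked from $g$} if $p\ge w(g)$ or if $[g,r]$ contains a left arrow of level less than $p$. We write $g\rh t$ if every right mark in $[g,t]$ is blocked from $g$.

Symmetrically, a left mark with tip $x$ and level $p$, lying to the left of $g$, is blocked from $g$ if $p\ge w(g)$ or if $[x,g]$ contains a right arrow of level less than $p$. We write $s\lh g$ if every left mark in $[s,g]$ is blocked from $g$.

A \emph{winner} of $[s,t]$ is a time $g\in[s,t]$ with $s\lh g$ and $g\rh t$.
\end{definition}

With no arrows, the winners would be the minimizers of $w$. Put $R_s=\{r\ge s: s\lh r\}$.

\begin{lemma}\label{det}
Under (A1)--(A4), the following statements and their mirror images hold.

(a) If $s\lh g$ and $s\le s'\le g$, then $s'\lh g$.

(b) If $s\lh g$, then no left arrow with tip in $[s,g)$ contains $g$.

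(c) If $s\lh g$ and $g\lh r$, then $s\lh r$.

(d) The set $R_s$ is closed.

(e) The time $\max(R_s\cap[s,t])$ is a winner of $[s,t]$.

(f) If $g\rh g'$ and $g\lh g'$, then $w(g)=w(g')$.
\end{lemma}
\begin{proof}
Appendix~\ref{appB}.
\end{proof}

\begin{proposition}\label{unique}
The set $R_0$ of $W$ is $\mathcal F$-progressive, and the largest winner is a Borel function of the path. For fixed $s<t$, the interval $[s,t]$ a.s.\ has exactly one winner.
\end{proposition}
\begin{proof}
Appendix~\ref{appC}.
\end{proof}

The \emph{arrow rule} $G^\kappa$ selects the largest winner. On the null set of paths where (A1)--(A4) fail, it selects the left endpoint.

\section{Main Results}\label{main}
Our first theorem answers the question of \cite{Vid}.

\begin{theorem}\label{T1}
For every $\kappa\in(\frac14,\frac12)$, the rule $G^\kappa$ is symmetric, consistent, scale-invariant and regenerative. Moreover, for every $t>0$:

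(a) almost surely, $W$ has neither a local minimum nor a local maximum at $G^\kappa_{0,t}$;

(b) if $\kappa'\neq\kappa$, then $\PP[G^\kappa_{0,t}\ne G^{\kappa'}_{0,t}]>0$.
\end{theorem}
\begin{proof}
Sections~\ref{P1} and~\ref{P1b}.
\end{proof}

The next theorem shows that no new scale-invariant example can avoid property (a). It does not assume symmetry.

\begin{theorem}\label{T2}
Let a splitting rule be consistent and scale-invariant. If, with positive probability, $G_{0,1}\in(0,1)$ and $W$ has a local minimum at $G_{0,1}$, then $G_{s,t}$ is a.s.\ the minimizer of $W$ on $[s,t]$, for all $s<t$. The same holds for maxima.
\end{theorem}
\begin{proof}
Section~\ref{P2}.
\end{proof}

\begin{theorem}\label{T3}
For every symmetric rule, $G=G_{0,\zeta}$ satisfies
\begin{equation}\label{laws}
\EE e^{-qG}=\sqrt{\frac{\lambda}{\lambda+q}},\qquad
\big|\EE e^{i\theta W_G}\big|^2=\frac{2\lambda}{2\lambda+\theta^2}
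\end{equation}
for $q\ge0$ and $\theta\in\mathbb R$. The time change $\tau$ of $G^\kappa$ is a $\frac12$-stable subordinator, and
\begin{equation}\label{cauchy}
\EE e^{i\theta W_{\tau_u}}=e^{-u(c|\theta|-i\mu\theta)}
\end{equation}
for some $c>0$ and $\mu\in\mathbb R$.
\end{theorem}
\begin{proof}
Section~\ref{P3}.
\end{proof}

By \eqref{laws}, symmetry fixes the law of $G$ and the modulus of the characteristic function of $W_G$. For the minimum and the maximum, \eqref{cauchy} holds with $c=0$. The new factorizations therefore differ from the classical ones already in the law of the ladder height.

\section{Proofs of the Main Results}\label{proofs}
\subsection{Proof of Theorem~\ref{T1}: the four properties}\label{P1}
By Lemma~\ref{det}(a) and its mirror image, a winner of $[s,t]$ is a winner of every subinterval containing it. With Proposition~\ref{unique}, this gives consistency. Scale invariance holds because the construction commutes with increasing changes of time and with multiplication of the path by positive constants.

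Write $R=R_0$. By Lemma~\ref{det}(a) and (c), simultaneously for all $g\in R$,
\begin{equation}\label{renew}
R\cap[g,\infty)=g+R(\Delta_gW),
\end{equation}
where $R(\Delta_gW)$ is the same set computed from the shifted path.

\emph{Independence.} Fix $\varepsilon>0$, and define stopping times
\[
S_0=0,\qquad S_{k+1}=\inf\big(R\cap[S_k+\varepsilon,\infty)\big).
\]
They belong to $R$ when finite, because $R$ is closed. Let $N$ be the last index with $S_N\le\zeta$. We use \eqref{renew}, the strong Markov property and the lack of memory of $\zeta$. For bounded measurable $F$ and $H$, they give
\begin{align}
&\EE\big[F(W|_{[0,S_N]})\,H(\Delta_{S_N}W|_{[0,\zeta-S_N]})\big]\nonumber\\
&=\Big(\sum_{k\ge0}\EE\big[F(W|_{[0,S_k]});S_k\le\zeta\big]\Big)
\EE\big[H(W|_{[0,\zeta]});\zeta<S_1\big].\nonumber
\end{align}
The right side is a product, so the pieces before and after $S_N$ are independent. Since $G=\max(R\cap[0,\zeta])$, we have $G-\varepsilon\le S_N\le G$. As $\varepsilon\to0$, the lifetimes of the pieces converge, and the stopped pieces converge uniformly. Hence $W^-$ and $W^+$ are independent.

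\emph{Equality in law.} Given $\zeta$, the path $\widetilde W_u=W_{\zeta-u}-W_\zeta$, $0\le u\le\zeta$, is a Wiener path. Time reversal exchanges left and right marks. By Proposition~\ref{unique}, the winner for $\widetilde W$ is a.s.\ $\zeta-G$. Therefore $\widetilde W^+=W^-$, and $W^-$ has the law of $W^+$.

\emph{Regeneration.} Put $D_t=\inf(R\cap(t,\infty))$. We use the following result \cite[Def.~2.11, Prop.~2.13]{VW2}. Suppose that $R$ is closed and $\mathcal F$-progressive, that $\PP[D_0=0]>0$, and that on $\{D_t<\infty\}$ the pair
\[
\big((R\cap[D_t,\infty))-D_t,\ \Delta_{D_t}W\big)
\]
is independent of $\mathcal F_{D_t}$ and distributed as $(R,W)$, for every $t$. Then $R$ is the closed range of a regenerative time change in the natural filtration.

The last hypothesis follows from \eqref{renew} and the strong Markov property. For the second, the lifetimes $G$ and $\zeta-G$ are i.i.d.\ with an exponential sum, so $G>0$ a.s. Hence $R$ a.s.\ meets $(0,t]$ for almost every $t$, and $D_0=0$ a.s.

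\subsection{Proof of Theorem~\ref{T2}}\label{P2}
Let $m_T$ be the minimizer of $W$ on $[0,T]$. Under the measure $dT\otimes\PP$, the pair $(a,b)=(m_T,T-m_T)$ has density $(\pi\sqrt{ab})^{-1}$. Given $(a,b)$, the two pieces read away from $m_T$ are independent Brownian meanders \cite{Den}. The law of a meander is equivalent to that of a three-dimensional Bessel process started at $0$, on the same time interval \cite{Imh}.

Let $\{X_t\}_{t\in\mathbb R}$ consist of two independent such Bessel processes joined at time $0$. Let $E(a,b)$ be the event that the rule, applied to the increments of $X$ on $[-a,b]$, selects the time $0$. Put $\varphi(a,b)=\PP[E(a,b)]$.

We integrate the consistency property over the endpoints of both intervals and use the equivalence above. This gives
\begin{equation}\label{incl}
E(a,b)\subset E(a',b')\quad\text{a.s.}
\end{equation}
for almost all $(a,b,a',b')$ with $a'<a$ and $b'<b$. In the same way, scale invariance gives $\varphi(2^{-n}a,2^{-n}b)=\varphi(a,b)$ for almost all $(a,b)$ and all $n$.

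Thus, for almost all $(a,b,a',b')$ and all large $n$,
\begin{equation}\label{incl2}
E(a,b)\subset E(2^{-n}a',2^{-n}b')\quad\text{a.s.},
\end{equation}
and so $\varphi(a,b)\le\varphi(a',b')$. Exchanging the two pairs shows that $\varphi$ is almost everywhere equal to a constant $\varphi_0$. The two events in \eqref{incl2} then agree a.s. Hence $E(a,b)$ belongs, up to a null set, to the germ $\sigma$-field of $X$ at $0$. Blumenthal's zero--one law gives $\varphi_0\in\{0,1\}$.

A local minimum is the minimizer on some rational interval around it. By the hypothesis and consistency, there is a rational interval on which the rule selects the minimizer with positive probability. By scaling, this holds on every interval, so $\varphi_0>0$. Therefore $\varphi_0=1$, and $G_{0,T}=m_T$ a.s.\ for almost every $T$. Scaling and stationarity extend this to all intervals. For maxima, replace $W$ by $-W$.

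\subsection{Proof of Theorem~\ref{T1}(a) and (b)}\label{P1b}
We first show that the exceptional levels required by Definition~\ref{arrow} exist. Label each excursion of $\{W_t\}_{t\ge0}$ above its running minimum by its starting level $-\ell$ and its height $H$. Call a depth $y>0$ \emph{uncovered} if
\begin{equation}\label{unc}
\ell+H/2\le y\quad\text{for every excursion with }\ell<y.
\end{equation}

\begin{lemma}\label{cover}
For $0<c_1<c_2$, the interval $[c_1,c_2]$ contains an uncovered depth with positive probability. If $y$ is uncovered and $T$ is the first positive time at level $-y$, then every zigzag with valley in $[0,T)$ has shadow at least $-y$.
\end{lemma}
\begin{proof}
Appendix~\ref{appD}.
\end{proof}

The next lemma exhibits an event on which a single arrow decides the outcome.

\begin{lemma}\label{pattern}
Let $\frac14<\kappa<\kappa'<\frac12$. There are $s<0<t$ such that, with positive probability, $g=G^\kappa_{s,t}$ and $g'=G^{\kappa'}_{s,t}$ satisfy
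\begin{equation}\label{pat}
g<0<g',\qquad W_g<0,\qquad W_{g'}>W_s .
\end{equation}
\end{lemma}
\begin{proof}
Appendix~\ref{appE}.
\end{proof}

Part (b) follows from \eqref{pat}, stationarity and scaling. On the event \eqref{pat}, $g$ is not the maximizer on $[s,t]$, and $g'$ is not the minimizer. Every parameter in $(\frac14,\frac12)$ can play either role in Lemma~\ref{pattern}. So no arrow rule is the rule of the maximum or the rule of the minimum.

Since $G$ and $\zeta-G$ are a.s.\ positive, scaling gives $0<G^\kappa_{0,t}<t$ a.s.\ for every $t$. Theorem~\ref{T2} now yields (a).

\subsection{Proof of Theorem~\ref{T3}}\label{P3}
The lifetimes of $W^-$ and $W^+$ are i.i.d.\ with sum $\zeta$. Their terminal values $-W_G$ and $W_\zeta-W_G$ are i.i.d.\ with difference $W_\zeta$. These two facts give \eqref{laws}.

Let $\Phi$ be the Laplace exponent of $\tau$. The last point of its closed range before $\zeta$ satisfies $\EE e^{-qG}=\Phi(\lambda)/\Phi(\lambda+q)$ \cite[Ch.~1]{Ber}. By \eqref{laws}, $\Phi(\lambda)$ is proportional to $\sqrt\lambda$. Thus $\tau$ is $\frac12$-stable and is not killed.

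The inverse of $\tau$ at time $t$ is then a constant multiple of $\lim_{\varepsilon\to0}\sqrt\varepsilon\,N_t(\varepsilon)$, where $N_t(\varepsilon)$ counts the gaps of $R\cap[0,t]$ longer than $\varepsilon$. Replacing $W$ by $k^{-1}W_{k^2\cdot}$ therefore replaces $W_{\tau_u}$ by $k^{-1}W_{\tau_{ku}}$. So the L\'evy process $W_\tau$ is strictly $1$-stable, which is \eqref{cauchy} with $c\ge0$.

If $c=0$, then $W$ cannot take both signs on $R$. However, Lemma~\ref{pattern} and stationarity show that $R$ contains a time with $W>0$ with positive probability. Also, let $y$ and $T$ be as in Lemma~\ref{cover}. Every left mark in $[0,T]$ has level at least $-y=W_T$, so $T\in R$ and $W_T<0$. Hence $c>0$.

\section{Splitting without scale invariance}\label{noscale}
Theorem~\ref{T2} fails without scale invariance, even for symmetric regenerative rules. To see this, keep only the arrows carried by zigzags of height at least $1$, and let $\bar G$ select the largest winner for this smaller family.

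\begin{proposition}\label{P3p}
The rule $\bar G$ is symmetric, consistent and regenerative. Almost surely, $W$ has a local minimum at $\bar G_{0,t}$. For some $t$, this time differs from the minimizer on $[0,t]$ with positive probability.
\end{proposition}
\begin{proof}
Properties (A1)--(A4) pass to subfamilies, and the smaller family is still local and compatible with time reversal. So Lemma~\ref{det}, Proposition~\ref{unique} and Section~\ref{P1} apply, except for scale invariance.

A sufficiently short interval around a winner $g$ contains no arrow of the smaller family. Blocking then forces $W\ge W_g$ near $g$ within $[0,t]$. This a.s.\ excludes the two endpoints, so $g$ is a local minimum.

Finally, the decisive arrow in Appendix~\ref{appE} has height at least $1$. Taking the present parameter as $\kappa'$ there, it remains the lowest mark, and the winner is not the minimizer.
\end{proof}

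\section{Conclusion}
The Wiener process has a continuum of symmetric splitting times that are consistent, scale-invariant and regenerative (Theorem~\ref{T1}). Among consistent scale-invariant rules, only the two classical ones ever select a local extremum (Theorem~\ref{T2}), and scale invariance is needed for this (Proposition~\ref{P3p}). The new rules have Cauchy ladder heights (Theorem~\ref{T3}). We have not computed the ratio $\mu/c$ in \eqref{cauchy}, and we do not claim that the arrow rules exhaust the symmetric splittings.

\appendix
\subsection{Proof of Proposition~\ref{axioms}}\label{appA}
By symmetry, consider a right arrow. We have $w\ge f$ on $[a,b]$, and $v$ is the first time after $b$ at a level $y<f$. So $v$ is the only minimizer on $I$. Also $p<f-h/4\le y$ and $y-p\le h/2\le\operatorname{osc}_Iw$. This proves (A1).

Another arrow in $I$ is carried by a zigzag $z'\ne z$ in $I$. Its level exceeds $\sigma(z')$ because $\kappa<\frac12$. So (A2) follows from \eqref{clear}.

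For (A3), let $m\ne m'$ be valleys of zigzags of height at least $\eta$. If $w$ oscillated by less than $\eta$ between them, each would lie on a climb issuing from the other. This would give both $w(m')>w(m)$ and $w(m)>w(m')$. By uniform continuity, a compact interval therefore contains finitely many zigzags of height at least $\eta$. A Wiener path is nowhere constant, so its oscillation over subintervals longer than $\varepsilon$ of a compact interval is bounded below. Since $\operatorname{osc}_Iw\le5h/4$, (A3) follows.

For (A4), let $m$ and $M$ be the interior minimizer and maximizer of a zigzag. They determine the zigzag, and $p=(1+\kappa)W_m-\kappa W_M$. Equal levels would give a nontrivial linear relation among the values of $W$ at distinct local extrema, with coefficients from a fixed finite set. These values are the extrema of $W$ on disjoint closed rational intervals. For each choice of intervals and coefficients, the last term with a nonzero coefficient contains an independent Gaussian increment over the preceding gap. So the relation has probability zero.

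\subsection{Proof of Lemma~\ref{det}}\label{appB}
By (A1) and (A3), only finitely many arrows in a compact interval have level below the minimum of $w$ there by more than a given amount. Hence the interval has a lowest mark, and also a lowest right mark.

(a) This is immediate from the definition.

(b) Let $x$ be the tip of such an arrow. By (A1), $w(x)<w(g)$. By (A2), every right arrow in $[x,g]$ has level above $w(x)$. So the time $x$ is not blocked from $g$, a contradiction.

(c) Take a left mark in $[s,r]$ with tip $x$ and level $p$. If $x\ge g$, it is blocked from $r$ because $g\lh r$. If $x<g$, it lies in $[s,g]$ by (b), so it is blocked from $g$. A right arrow that blocks it from $g$ also blocks it from $r$. Otherwise $p\ge w(g)$. The time $g$ is blocked from $r$, so either $w(g)\ge w(r)$ or $[g,r]$ contains a right arrow of level below $w(g)$. In both cases the mark is blocked from $r$.

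(d) Let $r_n\to r$ with $r_n\in R_s$. Take a left mark in $[s,r]$ with tip $x$ and level $p<w(r)$; then $x<r$. For large $n$, we have $p<w(r_n)$, and the mark lies in $[s,r_n]$ by (b). So $[x,r_n]$ contains a right arrow of level below $p$. If one of these arrows lies in $[x,r]$, the mark is blocked from $r$. Otherwise their tips tend to $r$ from the right. By (A3) their lengths tend to $0$, and by (A1) their levels tend to $w(r)>p$, a contradiction.

(e) Let $g=\max(R_s\cap[s,t])$. Suppose that a right mark in $[g,t]$, with tip $r$ and level $p$, is not blocked from $g$. Then $p<w(g)$, and no left arrow in $[g,r]$ has level below $p$. Choose a lowest right mark in $[g,r]$, taking a single time if possible. Let $r'$ be its tip and $p'\le p$ its level. Then $r'>g$, and every left mark in $[g,r']$ has level at least $p'$.

If the chosen mark is a time, this says that $g\lh r'$. If it is an arrow $[a,r']$, the inequality is strict, by our choice and (A4). The arrow then blocks all left marks with tip in $[g,a]$. The remaining left marks lie in $[a,r']$ and have level at least $w(r')$, by (A1) and (A2). Again $g\lh r'$. By (c), $r'\in R_s$, contradicting the choice of $g$.

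(f) Let $p$ be the level of a lowest mark in $[g,g']$. By symmetry, suppose it is a right mark. No arrow can block it, so $w(g)=p$. No arrow can block the time $g$ from $g'$ either, so $w(g)\ge w(g')\ge p$.

\subsection{Proof of Proposition~\ref{unique}}\label{appC}
Zigzags can be listed measurably by means of rational intervals around their valleys. Condition \eqref{clear} removes countably many open intervals of levels, so the highest clear level is measurable by compactness. Thus the arrows can be listed measurably.

In the relation $s\lh r$, the left arrows impose countably many conditions. Among the times at a given level $y<w(r)$, it suffices to block the last one before $r$. A right arrow $[a,v]\subset[s,r]$ of level $p$ does so exactly when $p<y<\min_{[a,r]}w$. Hence all single times are blocked exactly when these open intervals cover $[\min_{[s,r]}w,\,w(r))$. By compactness this is a Borel condition on $(r,w|_{[s,r]})$, and so $R_0$ is progressive. Since $R_s$ is closed, its last point before $t$ is Borel as well.

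By Lemma~\ref{det}(e) and its mirror image, $[s,t]$ has a smallest winner $g$ and a largest winner $g'$. Suppose $g<g'$. Then $W_g=W_{g'}$ by Lemma~\ref{det}(a) and (f). Choose rationals $g<q<q'<g'$.

The time $g$ is the smallest winner of $[s,q]$, because a smaller one would win $[s,t]$ by the mirror image of Lemma~\ref{det}(c). Likewise $g'$ is the largest winner of $[q',t]$. For fixed $q<q'$, with $g$ and $g'$ defined from these two intervals,
\[
W_{g'}-W_g=(W_{g'}-W_{q'})+(W_{q'}-W_q)+(W_q-W_g)
\]
is a sum of three independent variables, and the middle one is Gaussian. It is a.s.\ nonzero. A union over $q$ and $q'$ completes the proof.

\subsection{Proof of Lemma~\ref{cover}}\label{appD}
The points $(\ell,H)$ form a Poisson process of intensity $d\ell\,H^{-2}dH$. Let $U_\varepsilon$ be the set of depths in $[c_1,c_2]$ that lie in no interval $(\ell,\ell+H/2)$ with $H/2>\varepsilon$. The probability that $x>0$ lies in no such interval is
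\[
\pi_\varepsilon(x)=\exp\Big(-\int_0^x\frac{dr}{2\max(r,\varepsilon)}\Big)\le\sqrt{\varepsilon/x},
\]
and it equals $e^{-1/2}\sqrt{\varepsilon/x}$ for $x\ge\varepsilon$. For $x<y$, the probability that neither point lies in such an interval is $\pi_\varepsilon(x)\pi_\varepsilon(y-x)$.

Hence, for $\varepsilon<c_1$, the Lebesgue measure $Z$ of $U_\varepsilon$ satisfies $\EE Z\ge C_1\sqrt\varepsilon$ and $\EE Z^2\le C_2\varepsilon$, with positive constants independent of $\varepsilon$. By the Cauchy--Schwarz inequality, $\PP[U_\varepsilon\neq\emptyset]\ge C_1^2/C_2$. The sets $U_\varepsilon$ are compact and decrease as $\varepsilon\to0$. So their intersection is nonempty with positive probability.

Now consider a zigzag with valley in $[0,T)$, floor $f$ and height $h$. The climb to the right of its valley lies within one excursion $(\ell,H)$ with $\ell<y$. Thus $f\ge-\ell$ and $h\le H$, and \eqref{unc} gives $f-h/2\ge-y$.

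\subsection{Proof of Lemma~\ref{pattern}}\label{appE}
Fix $\delta>0$ with $3\delta<\kappa'-\kappa$; in particular $\delta<\frac1{12}$.

\emph{The event.} Let $t_1$ be the first positive time at level $-2$, and $t_2$ the first later time at level $-1$. Let $m$ be the minimizer of $W$ on $[t_1,t_2]$, and $b$ the first time after $t_2$ at level $W_m$. We require the following.

(i) $W$ has no rise of size $\delta$ within $[0,t_1]$ or within $[t_2,b]$, and no fall of size $\delta$ within $[t_1,t_2]$.

(ii) $\Delta_bW$ has an uncovered depth $y\in[\frac16,\frac14]$.

(iii) The reversed path $\{W_{-r}\}_{r\ge0}$ has an uncovered depth $y'\in[2+\kappa+2\delta,\,2+\kappa'-\delta]$.

The three events are independent, since $b$ is a stopping time. The first has positive probability by the support theorem, and the other two by Lemma~\ref{cover}. We work on their intersection.

Let $M$ be the maximizer on $[m,b]$, and let $a\in(0,t_1)$ be the last time before $m$ at level $W_M$. Then $z=[a,b]$ is a.s.\ a falling zigzag with valley $m$, and
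\begin{equation}\label{fh}
-2-\delta<f\le-2,\qquad 1\le h<1+2\delta .
\end{equation}
Let $T$ be the first time after $b$ at level $f-y$, and $u$ the last negative time at level $-y'$. By \eqref{unc}, $W\le f+\frac12$ on $[b,T]$.

\emph{The other zigzags.} Let $z'\ne z$ be a zigzag in $[u,T]$, with valley $x$ and height $h'$. By Lemma~\ref{cover}, $\sigma(z')\ge W_u$ if $x\le0$, and $\sigma(z')\ge f-y$ if $x\ge b$. We claim that $h'<\delta$ if $0<x<b$. Suppose instead that $h'\ge\delta$.

If $x\in(0,t_1)$, the climb to the right of $x$ stays above $-2$, so it ends before $t_1$. This contradicts (i). The case $x\in[t_2,b)$ is excluded in the same way.

If $x\in[t_1,t_2)$, then by (i) the climb to the left of $x$ extends beyond $t_1$. Also by (i), after the climb to the right, $W$ cannot return to $W_x$ before $t_2$. Hence $x=m$, and $z'$ must be rising. Then $z'$ contains the time $0$, because $W>f$ on $[0,m)$, and so $h'\ge2$. This is impossible, since $W\le f+h$ on $[m,T]$.

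The claim follows, and it gives $\sigma(z')>f-\delta/2>f-y$ for $0<x<b$.

By \eqref{fh}, $h/8\le y\le h/4$. So the level $f-y$ is clear for $z$, and $z$ carries a right arrow $\alpha$ with interval $[a,v]$, where $b<v\le T$. On $[0,v]$ we have $W\ge f-\frac14>W_u$. Thus every mark in $[u,v]$, other than $\alpha$ and the time $u$, has level greater than $W_u$ for both parameters. By \eqref{fh} and (iii), the two possible levels of $\alpha$ satisfy
\begin{equation}\label{two}
f-\kappa h>W_u,\qquad f-\kappa'h\le W_u-\delta .
\end{equation}

\emph{The winners.} Choose rationals $s<u$ and $t>v$ close to $u$ and $v$. By (A1), (A3) and continuity, we can arrange the following.
\begin{itemize}
\item Marks in $[s,t]$ not contained in $[u,v]$ have level greater than $W_u-\delta$.
\item Those among them contained in $[u,t]$ have level greater than $W_u$.
\item $W<0$ on $[s,u]$, and $W>W_s$ on $[v,t]$.
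\end{itemize}

For the parameter $\kappa$, \eqref{two} shows that the time $u$ is strictly lower than every other mark in $[u,t]$. It cannot be blocked from any later time of $[u,t]$, so $g\le u$.

For the parameter $\kappa'$, \eqref{two} shows that $\alpha$ is strictly lower than every other mark in $[s,t]$. It cannot be blocked from any time in $[s,a]$. A winner in $(a,v)$ is excluded by the mirror image of Lemma~\ref{det}(b). So $g'\ge v$.

This proves \eqref{pat} for a random rational pair $(s,t)$. There are countably many pairs, so one of them works with positive probability.

\end{document}
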